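\documentclass[prb,onecolumn,amsmath,amssymb,aps]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\hy}{\mathrm{hy}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Different universality classes in and out of equilibrium below six
dimensions in the hierarchical random-field Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
At zero temperature the random-field Ising model (RFIM) has one critical point in
its ground state and another on its hysteresis loop. They were first predicted to
be in the same universality class in every dimension and then, after a correction,
only for $d\gtrsim5.1$. Both predictions use truncated renormalization-group (RG)
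equations. We treat the question without approximation on Dyson's hierarchical
lattice. For any branching number, we prove that the only critical fixed point the
two problems can share is Gaussian, and that no other hysteresis fixed point is
$Z_2$ symmetric. For large branching number, we construct both critical points in
every dimension $4<d<6$ and compute their anomalous dimensions asymptotically.
These differ throughout the range, including arbitrarily close to $d=6$.
\end{abstract}

\maketitle

Many disordered materials respond to a slowly varying force through avalanches of
all sizes.\cite{sethna01} The zero-temperature RFIM is the standard model of this
crackling noise. Its avalanches become scale free at a critical point of the
hysteresis loop, reached by tuning the disorder and the applied
field.\cite{sethna93} The ground state of the same model has a critical point of
its own. The two have the same $6-d$ expansion,\cite{dahmen96} and simulations
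find very similar exponents.\cite{numerics}

Balog, Tissier and Tarjus\cite{btt14} argued that one RG fixed point controls both,
with the $Z_2$ inversion symmetry restored at large scale on the hysteresis loop.
They later found that avalanches make the two RG flows different whenever they
produce a cusp in the renormalized disorder.\cite{btt18} Within a truncation of the
functional RG, the classes then differ below $d_{DR}\simeq5.1$ but still coincide
for $d_{DR}<d<6$, where the fixed point is non-Gaussian and has no cusp. On the
hierarchical lattice, the results of Refs.~[\onlinecite{rodgers88,monthus11}] were
interpreted as showing that there is never a cusp,\cite{btt14b} which would give a
single class. Rigorous work on the driven model has addressed weak and strong
disorder.\cite{ding24} We know of no proof, on any lattice, that the two critical
points have different exponents.

We give such a proof on the hierarchical lattice, for the whole nonclassical range
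of dimensions. The argument has three steps. We write exact recursions for the two
problems, we classify the fixed points that they can share, and we follow both
critical flows at large branching number. We take from
Ref.~[\onlinecite{btt14}] the use of extremal states, and from
Ref.~[\onlinecite{btt18}] the idea that avalanches separate the two flows. The
proofs are in the Supplemental Material.

In Dyson's lattice,\cite{dyson69} a block of level $0$ is a spin $s_x=\pm1$, and a
block of level $k+1$ consists of $n\ge2$ blocks of level $k$. We write $n=b^d$ and
$\lambda=b^2$, with $d>0$ real. A block of level $k$ has linear size $L=b^k$ and
energy
\begin{equation}
\mathcal H=-\sum_{j=1}^k\frac{K_j}{2}\sum_{B\text{ of level }j}n^j\phi_B^2
-\sum_x(h_x+J)s_x,\qquad K_j=\lambda^{1-j}.
\end{equation}
Here $\phi_B$ is the magnetization per spin of $B$, and the $h_x$ are independent
centered Gaussians of variance $\Delta_B$. For $n=2$ this models a chain with
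couplings $r^{-1-2/d}$. The exponent $\eta$ vanishes, and nonclassical behavior is
expected for $4<d<6$.\cite{rodgers88,monthus11} A state is stationary if
$s_x=\sgn(h_x+J+\sum_jK_j\phi_{B_j(x)})$ for all $x$, where $B_j(x)$ is the block
of level $j$ containing $x$ and $\sgn0=-1$. We compare two protocols. The
equilibrium one selects the ground state. The hysteresis one selects the smallest
stationary state, which is the ascending branch of the
loop.\cite{sethna93,btt14} (Removing the self-interaction only shifts $J$ on this
branch.)

Let $\phi_k(t)$ be the magnetization of an isolated block of level $k$ in a field
$t$. We call the random nondecreasing function $G_k(t)=K_{k+1}\phi_k(t)$ its
response. With $\langle\cdot\rangle$ the mean over the $n$ independent sub-blocks,
\begin{equation}
\label{rec}
G_{k+1}(t)=\frac{U(t)-t}{\lambda},\qquad X(U(t))=t,\qquad
X(u)=u-\langle G_k\rangle(u).
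\end{equation}
The protocols differ only in the solution that they select:
\begin{equation}
\label{select}
U^{\hy}(t)=\min\{u:X(u)\ge t\},\qquad
U^{\eq}(t)=\text{smallest minimizer of }\int_0^u[X(v)-t]\,dv .
\end{equation}

Consider a critical point with field $J_c$ and magnetization $\phi_c$. Including
the mean field of the rest of the system, a block of level $k$ feels
$J_k=J_c+\phi_c\sum_{j>k}K_j$. At a zero-temperature fixed point, fields shrink by
$w=b^{-(d+\bar\eta)/2}$ per level and magnetizations by
$A=\lambda w=b^{-(d-4+\bar\eta)/2}$. We say that a protocol is controlled by a
\textit{critical fixed point} $G$ if the functions
\begin{equation}
\label{scaled}
w^{-k}K_{k+1}\big[\phi_k(J_k+w^kt)-\phi_c\big]
\end{equation}
converge in law to $G$, and if the law of $G$ is invariant under the rescaled
recursion $G\mapsto[U(wt)-wt]/(\lambda w)$. We require
$\limsup_{|t|\to\infty}|G(t)/t|<1$, so that this map is defined. Criticality means
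that $A<1$, that the disorder average $\E G(t)$ is not constant, and that
$\Var G(t)$ is finite and not identically zero. As in
Refs.~[\onlinecite{btt14,btt18}], being in the same universality class means being
controlled by the same fixed point.

\medskip\noindent\textbf{Result I.} \textit{Let $n\ge2$ and $d$ be arbitrary, and
let $G$ be a critical fixed point of either protocol. Suppose that}

(a) \textit{its law is also invariant under the map of the other protocol, or}

(b) \textit{it is a hysteresis fixed point and $-G(-t)$ has the same law as $G(t)$,
as a process, or}

(c) \textit{it is almost surely continuous.}

\noindent\textit{Then it is the Gaussian fixed point: $\bar\eta=0$ and
$G(t)=(1-1/\lambda)t+\zeta$ with $\zeta$ Gaussian.}
\medskip

Thus a non-Gaussian fixed point is never shared, and it never restores the $Z_2$
symmetry out of equilibrium. It also has jumps with positive probability. These are
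avalanches on the scale of the block magnetization, and they produce a linear cusp
in the second cumulant of $G$.

Our second result assumes nothing about the RG flow. Fix $4<d<6$ and let
\begin{equation}
\alpha=b^{(4-d)/2},\qquad\ve=b^{(d-6)/2}.
\end{equation}
Both tend to zero as $n\to\infty$. All $o(\cdot)$ terms refer to this limit and are
uniform in the level $k$.

\medskip\noindent\textbf{Result II.} \textit{For $n$ large enough, each protocol
has a critical point $(\Delta_c,J_c,\phi_c)$ and field scales $\omega_k$ with the
following properties for all $k\ge1$. With probability $1-o(1)$,}
\begin{equation}
\label{fss}
\phi_k(J_k+\omega_kt)-\phi_c=\lambda^k\omega_k
\big[\sqrt{\pi/2}\,\sgn(t-T_k)+o(1)\big]\quad\text{for }|t|\le10,
\end{equation}
\textit{where $T_k$ is asymptotically standard Gaussian. The disconnected
susceptibility is $\tilde\chi_L=n^k\Var\phi_k(J_k)=[\pi/2+o(1)]L^4n^k\omega_k^2$,
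and}
\begin{equation}
\label{main}
\frac{n\,\omega_{k+1}^2}{\omega_k^2}=\frac\pi2\times
\begin{cases}
1-c_{\eq}\,\alpha+o(\alpha+\ve)&\text{in equilibrium},\\
1-c_{\hy}\,\ve+o(\alpha+\ve)&\text{for hysteresis},
\end{cases}
\end{equation}
\textit{with $c_{\eq}=\sqrt{2\pi}/3\simeq0.84$ and
$c_{\hy}=2\sqrt6\,\pi^{-7/4}[\sqrt\pi\,\Gamma(\frac54)-\Gamma(\frac34)]\simeq0.25$.}
\medskip

The anomalous dimension is defined by $\tilde\chi_L\sim L^{4-\bar\eta}$. Let
$\bar\eta$ be any limit point of $4-\ln\tilde\chi_L/\ln L$ as $L\to\infty$ at fixed
$n$. Then $b^{-\bar\eta}$ is given by the right-hand side of Eq.~(\ref{main}), so
that
\begin{equation}
\label{diff}
\bar\eta_{\eq}-\bar\eta_{\hy}
=\frac{c_{\eq}\,\alpha-c_{\hy}\,\ve+o(\alpha+\ve)}{\ln b}.
\end{equation}
Since $\ve/\alpha=b^{d-5}$ and $c_{\eq}>c_{\hy}>0$, this is positive for $4<d\le5$
and negative for $5<d<6$. \textit{For every $4<d<6$ and all large $n$, the two
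critical points have different exponents.} By Eq.~(\ref{fss}), the fractal
dimensions $(d+4-\bar\eta)/2$ of their largest avalanches differ as well.

We conclude that the hierarchical model has no window below $d=6$ in which
equilibrium and hysteresis share a nonclassical fixed point. The equivalence
proposed in Ref.~[\onlinecite{btt14}] fails there even in the range where
Ref.~[\onlinecite{btt18}] retains it. Two limits should be stated. Result II does
not assert that $\Delta_c$ is unique or that the flow converges, although
Eq.~(\ref{diff}) holds for all limit points. Also, neither result is a proof for
the nearest-neighbor model on a Euclidean lattice.

\appendix
\section{Supplemental Material}

\subsection{Exact recursion for the extremal state and the ground state}

Responses are left-continuous. Hence $X$ is left-continuous, jumps only downward,
and attains its maximum on compact intervals. In a block of level $k+1$ with
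magnetization $\phi$, the sub-blocks feel the field $u=t+K\phi$, where $K=K_{k+1}$.

If the block is stationary, each sub-block dominates its own smallest stationary
state in the field $u$. This gives $X(u)\ge t$, so $u\ge U^{\hy}(t)$. Conversely,
$X(U^{\hy}(t))=t$, so the smallest states of the sub-blocks in the field
$U^{\hy}(t)$ form a stationary state. It is therefore the smallest one.

For the ground state, write $-K\phi^2/2=\min_u[(u-t)^2/2K-(u-t)\phi]$ and minimize
over the spins first. This leaves a function of $u$ with derivative $[X(u)-t]/K$.
At a minimizer $X(u^-)\le t\le X(u^+)$, which forces $X(u)=t$. This proves
Eqs.~(\ref{rec}) and (\ref{select}).

The mean $\bar h$ of the random fields of a block has variance $\Delta_Bn^{-k}$. It
is independent of the differences $h_x-\bar h$, and enters $G_k$ only through
$t+\bar h$. In particular, $G_k$ almost surely has no jump at a given $t$, and its
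moments are continuous in $t$ and $\Delta_B$.

\subsection{Fixed points without avalanches}

We prove Result I in four steps.

\textit{Each of (a), (b), (c) makes $X$ nondecreasing.} The function $U^{\hy}$ is
the generalized inverse of the running maximum $X^*\ge X$. The function $U^{\eq}$
is that of $X^c$, the derivative of the convex envelope of $\int X$. One has
$X^c=X$ almost everywhere outside a family of bounded intervals, and on each of
these $X^c$ equals the mean of $X$.

In case (a), the two maps applied to the same $n$ copies give ordered functions
with the same law. So $U^{\hy}=U^{\eq}$ almost surely. In case (b), inversion
exchanges the smallest and largest solutions of $X(u)=t$, for almost every $t$.
These solutions then coincide for the same reason, and $U^{\eq}$ lies between them.
In both cases $X^c=X^*\ge X$ almost everywhere, and equality of the means gives
$X=X^c$. For case (c), note that if $X$ is not monotone, then $X^*$ and $X^c$ are
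each constant on some interval, so that $U$ jumps.

\textit{Slopes are at most $\kappa_*=1-1/\lambda$.} Let $\kappa_{\max}$ be the
essential supremum of the secant slopes of $G$, and take $\kappa<\kappa_{\max}$. On
some fixed interval the slope of $G$ exceeds $\kappa$ with positive probability.
The same is then true of all $n$ copies at once, and hence of $\langle G\rangle$.
Monotonicity of $X$ gives $\kappa_{\max}\le1$. The map turns a slope $\kappa$ of
$\langle G\rangle$ into
\begin{equation}
\psi(\kappa)=\frac{\kappa}{\lambda(1-\kappa)},\qquad
\kappa-\psi(\kappa)=\frac{\kappa(\kappa_*-\kappa)}{1-\kappa}.
\end{equation}
Invariance gives $\psi(\kappa)\le\kappa_{\max}$ for all $\kappa<\kappa_{\max}$.
Hence $\kappa_{\max}\le\kappa_*$, and $X$ has slopes at least $1/\lambda$.

\textit{The exponent $\bar\eta$ vanishes.} By invariance there is an infinite
$n$-ary tree in which every vertex carries a copy of $G$, obtained by applying the
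map to its children. The copies in one generation are independent. Along a line of
descent, let $G^{(j)}$ be the function at depth $j$ and $y_j$ the field acting on
it:
\begin{equation}
y_0=t,\qquad y_{j+1}=wy_j+AG^{(j)}(y_j).
\end{equation}
The map $y_j\mapsto y_{j+1}$ has slopes between $w$ and $w+A\kappa_*=A<1$. Thus
$|y_{j+1}|\le A|y_j|+A|G^{(j)}(0)|$, and the $y_j$ are bounded in $L^2$.

Replace $G^{(k)}$ by another function with slopes in $[0,\kappa_*]$, which differs
from it by $\delta$ at $y_k$. This moves $X(y_k)$ by $|\delta|/n$, hence $U$ by at
most $\lambda|\delta|/n$, and the value of the parent by at most $|\delta|/(nw)$.
By iteration, the value of $G^{(j)}$ at the original $y_j$ changes by at most
$(nw)^{j-k}|\delta|$. The Efron--Stein inequality\cite{blm} bounds a variance by
half the sum of the mean squared changes caused by resampling each independent
variable. Here it gives
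\begin{equation}
\Var G(t)\le C\,n^k(nw)^{-2k}\quad\text{for all }k,
\end{equation}
so $nw^2\le1$.

The converse is the Schwartz--Soffer argument.\cite{schwartz85} The function
(\ref{scaled}) has the form $\Gamma_k(t+Z_k)$, where $Z_k=w^{-k}\bar h$ is
independent of $\Gamma_k$ and has variance $\Delta_B(nw^2)^{-k}$. If this variance
diverged, the law of $G(t)$ would not depend on $t$. Hence $nw^2=1$. A joint
subsequential limit gives $G(t)=\Gamma(t+Z)$, with $Z$ Gaussian of variance
$\Delta_B$ and independent of $\Gamma$.

Since now $A/(nw)<1$, we can sum the changes down the line of descent. The
replacement above moves $y_j$ by at most
\begin{equation}
\label{move}
C\,n^{(j-k)/2}|\delta|\qquad(j\le k).
\end{equation}
Moreover, raising $G^{(k)}$ raises all these fields.

\textit{The fixed point is affine.} Fix $t_1<t_2$ with $\E G(t_1)<\E G(t_2)$. Along
a uniformly random line of descent, let $\kappa_j$ be the slope of $G^{(j)}$
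between $y_j(t_1)$ and $y_j(t_2)$. Then $\kappa_j=\psi(\bar\kappa)$, where
$\bar\kappa$ is the mean slope of the children, and
$\bar\kappa-\psi(\bar\kappa)\ge\bar\kappa(\kappa_*-\bar\kappa)$. So $\kappa_j$ is a
bounded submartingale, and by concavity $\E[\kappa_j(\kappa_*-\kappa_j)]\to0$. It
therefore converges to $0$ or to $\kappa_*$. The second outcome has positive
probability, because $\E\kappa_0>0$.

Now replace $G^{(k)}$ by an independent copy $\Gamma(\cdot+Z)$, and mark the new
quantities with $\circ$. The sequence $(\kappa_j^\circ)_{j\le k}$ has the same law
as $(\kappa_j)_{j\le k}$. For fixed $j$, Eq.~(\ref{move}) gives
$\kappa_j^\circ-\kappa_j\to0$ in probability as $k\to\infty$. Taking $j$ large and
using the convergence of $\kappa_j$, we get
\begin{equation}
\label{stable}
\kappa_k^\circ-\kappa_k\to0\quad\text{in probability}.
\end{equation}

Suppose that $G$ is not almost surely affine with slope $\kappa_*$. Then, with
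positive probability, $\Gamma'<\kappa_*$ on a set of positive measure. Let
$\mathcal E$ be the set of $z\in[-1/\theta,1/\theta]$ such that every secant of
$\Gamma$ from $z$ to a point of $(z,z+\theta]$ has slope at most $\kappa_*-\theta$.
For some $\theta>0$, the event $\{|\mathcal E|\ge\theta,\ |\Gamma(0)|\le1/\theta\}$
has positive probability.

Given the original tree and $\Gamma$, Eq.~(\ref{move}) shows that
$z=Z+y_k^\circ(t_1)$ is a function of $Z$ with slopes in $[1,1+C]$. At $Z=0$ it is
bounded by a constant times $|y_k(t_1)|+|G^{(k)}(0)|+|\Gamma(0)|$. Consider the
event $|y_k(t_1)|+|G^{(k)}(0)|\le B$, whose probability tends to one as
$B\to\infty$, uniformly in $k$. On this event, the conditional probability of
$z\in\mathcal E$ given the tree is bounded below independently of $k$. The interval
defining $\kappa_k^\circ$ has length at most $A^k(t_2-t_1)\to0$. It follows that
$\PP(\kappa_k>\kappa_*-\theta/2,\ \kappa_k^\circ\le\kappa_*-\theta)$ stays away
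from zero, which contradicts Eq.~(\ref{stable}).

Hence $G(t)=\kappa_*t+\zeta$. The fixed-point equation says that $\zeta$ has the
law of $\sqrt n\langle\zeta\rangle$, so $\zeta$ is Gaussian by the central limit
theorem. This proves Result I.

\subsection{Induction hypothesis at large branching number}

We turn to Result II, which we prove by induction on the level. Set
\begin{equation}
\mu=\alpha+\ve,\qquad\ell=\mu^{-1/100},\qquad\text{and note that}\qquad
n^{-1/2}=\ve^2\alpha^3,\qquad\lambda^{-1}=\ve^2\alpha^2 .
\end{equation}
The factor $\ell$ grows as a small power of $n$ and absorbs constants. We fix an
integer $m\ge4$ with $\alpha^m\le1/n$, and then large integers $q$ and $p$. These
and all constants $c,C$ depend only on $d$. ``With high probability'' (w.h.p.)
means with probability at least $1-n^{-10}$. We write $\osc_I$ for the oscillation
on an interval $I$, $\cN$ for a standard Gaussian, and $\Phi$ for its distribution
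function.

We use the Berry--Esseen theorem and Rosenthal's inequality.\cite{petrov} The
latter bounds the $L^p$ norm of $n^{-1/2}\sum_i(Y_i-\E Y_i)$, for independent
copies of $Y$, by $C(\|Y\|_2+n^{1/p-1/2}\|Y\|_p)$. We also use the
Landau--Kolmogorov inequality
$\|F\|_{C^m}\le C\|F\|_\infty^{1-m/q}\|F\|_{C^q}^{m/q}$ on $[-1,1]$. For large $q$
and $\tau\ge1/n$ it gives
\begin{equation}
\label{interp}
\|F\|_\infty\le\tau\ \text{ and }\ \|F\|_{C^q}\le n
\quad\Longrightarrow\quad\|F\|_{C^m}\le\ell\tau .
\end{equation}

Fix a smooth kernel $\vartheta$ supported in $[-1,1]$, with integral one and
vanishing moments of orders $1$ to $m$. We write $\tilde f$ for the convolution of
$f$ with $\alpha^{-1}\vartheta(\cdot/\alpha)$.

We also fix test functions. To a function $S$ and a profile $P$, associate the
vector of $\mathbb R^{m+1}$ formed by $\E S(\cN)$ and the derivatives of orders $0$
to $m-1$ of $\E[S(\cN)P(\cN-t)]$ at $t=0$. Let $S_0=1$, and choose finitely many
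smooth compactly supported $S_j$ such that:
\begin{itemize}
\item for $P(z)=\one_{z<0}$, their vectors span $\mathbb R^{m+1}$;
\item for $P(z)=\sqrt{z_+}$, the vectors of those supported in $[2,3]$ already span
$\mathbb R^{m+1}$;
\item one of them is nonnegative, supported in $[3/2,4]$, and equal to $1$ on
$[2,3]$.
\end{itemize}
This is possible because in each case the $m+1$ components are linearly independent
functionals of $S$.

At level $k$ we define the normalized response $G$ by
\begin{equation}
\label{norm}
G_k(c_k+\omega_kt)=K_{k+1}\phi^{(k)}+\omega_kG(t),
\end{equation}
with deterministic $c_k$, $\phi^{(k)}$ and $\omega_k$. The hypothesis involves a
number $g\in[1,6]$, a number $a$, and random variables $M,T,Z$ attached to the
block. For hysteresis with $k\ge1$ we require $a\in[\ve/2,2\ve]$, and otherwise
$a=0$. Let $f_j(t)=\E[S_j(Z)G(t)]$ and $f=f_0=\E G$.
\begin{itemize}
\item[(H1)] $|G(t)|\le M+|t|/4$ for all $t$, and $\|M\|_p\le50$.
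\item[(H2)] $\sup_t|\PP(Z<t)-\Phi(t)|\le\mu\ell^{-2}$. Moreover, w.h.p.,
$|Z|\le\ell$, $|T-Z|\le\mu\ell^{-2}$, and
\[
\big|G(t)-g\one_{T<t}+a\sqrt{(T-t)_+}\big|\le\ve\ell^{-2}
\quad\text{for }|t|\le100 .
\]
\item[(H3)] There are functions $\hat f_j$ with $\hat f_j(0)=f_j(0)$ and
$\|\hat f_j\|_{C^q}\le\ell$ such that
$\osc_I(f_j-\hat f_j)\le(\ell^3+\ell^5|I|)n^{-1/2}$ for all $I\subset[-1,1]$.
\item[(H4)] For hysteresis, $\osc_I(f-\tilde f)\le\ell^{-14}n^{-1/2}$ for all
$I\subset[-\frac12,\frac12]$ with $|I|\le2\ell^2\ve\alpha$.
\end{itemize}
At level $0$ take $c_0=0$, $\phi^{(0)}=-1$ and $\omega_0=\sqrt{\Delta_B}$. Then
$G=g\one_{\cN<t}$ with $g=2/\sqrt{\Delta_B}$, and the hypothesis holds for
$g\in[2,3]$.

Let $f_j^0$ be the function $f_j$ computed with $T=Z=\cN$ and no error in (H2). It
is smooth. By (H1) and (H2), $|f_j-f_j^0|\le C\mu\ell^{-2}$ for $|t|\le100$. On
$[-1,1]$ this improves to $C\ve\ell^{-2}$ if $S_j$ is supported in $[3/2,4]$. With
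(H3) and Eq.~(\ref{interp}) we obtain
\begin{equation}
\label{jets}
\|\hat f_j-f_j^0\|_{C^m}\le C\mu/\ell,\qquad
\text{and }\le C\ve/\ell\text{ if $S_j$ is supported in }[3/2,4].
\end{equation}
Since $n^{-1/2}/\alpha^3=\ve^2$, it follows that on $[-\frac12,\frac12]$
\begin{equation}
\label{moll}
|f-\tilde f|\le C\ell^3n^{-1/2},\qquad\|\tilde f-f_0^0\|_{C^3}\le C\mu/\ell .
\end{equation}
So $\tilde f''$ has a unique zero $u_0=O(\mu)$ in this interval. We define the
control parameter $\varrho$ by the first equality in
\begin{equation}
\label{rho}
1+\frac{\varrho\alpha^2}{2}=\tilde f'(u_0)
=\frac{g}{\sqrt{2\pi}}+a\,\E\cN_+^{3/2}+O(\mu/\ell).
\end{equation}
We call the level \textit{marginal} if $\varrho\in[1/4,4]$. The next three
subsections show that \textit{if a marginal level satisfies (H1)--(H4), so does the
next level}. Quantities at the next level carry a superscript $+$.

\subsection{Shape of the response after one RG step}

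Let $x(u)=u-f(u)$, $\tilde x(u)=u-\tilde f(u)$, $r=\alpha\sqrt\varrho$ and
$W=[u_0-10\alpha,u_0+10\alpha]$. At a marginal level $g=\sqrt{2\pi}+O(\mu)$. On $W$
we then have $\tilde x'''=1+o(1)$ and
\begin{equation}
\label{cubic}
\tilde x'(u_0+y)=-r^2/2+[1+o(1)]\,y^2/2 .
\end{equation}
For hysteresis, let $u_-$ be the local maximum of $\tilde x$, and $u_+>u_-$ the
point where $\tilde x$ returns to the same value. In equilibrium, let $u_\pm$ be
the end points of the Maxwell equal-area construction for $\tilde x$. By
Eq.~(\ref{cubic}), up to errors $o(\alpha)$,
\begin{equation}
\label{ends}
(u_--u_0,\,u_+-u_0)=(-r,\,2r)\ \text{ for hysteresis},\qquad
(-\sqrt3\,r,\,\sqrt3\,r)\ \text{ in equilibrium}.
\end{equation}
Let $W_\pm=[u_\pm-\ell^2\ve\alpha,u_\pm+\ell^2\ve\alpha]$. We define a probability
measure $\nu$ and a switching field $\mathcal T$ by
\begin{align}
\nu&=\delta_{u_-},&\mathcal T[X]&=\max_{W_-}X&&\text{(hysteresis)},\nonumber\\
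\nu&=\text{uniform on }[u_-,u_+],&
\mathcal T[X]&=\max_{v\in W_-}\min_{v'\in W_+}\frac1{v'-v}\int_v^{v'}X
&&\text{(equilibrium)}.
\end{align}
From now on $X$ and $U$ are built from $n$ copies $G_1,\dots,G_n$ of the normalized
response. Thus $X=x-\xi/\sqrt n$, with $\xi=\sqrt n(\langle G\rangle-f)$. Set
\begin{equation}
\sigma^2=\Var\nu(G)=\pi/2+o(1),\qquad
w=\omega_{k+1}/\omega_k=\sigma/\sqrt n,\qquad t_0=\mathcal T[x].
\end{equation}
By Eq.~(\ref{moll}), $t_0=\tilde x(u_-)+O(\ell^3n^{-1/2})$. Since
$\lambda w=\sigma\alpha$, the next level can be normalized as
\begin{equation}
\label{next}
G^+(t)=\frac{U(t_0+wt)-u_-}{\sigma\alpha}-\frac t\lambda,\quad
g^+=\frac{u_+-u_-}{\sigma\alpha},\quad
T^+=\frac{\mathcal T[X]-t_0}{w},\quad Z^+=-\frac{\nu(\xi)}{\sigma}.
\end{equation}
Equation~(\ref{ends}) gives $g^+\in[1,6]$, with $g^+<2$ at $\varrho=1/4$ and
$g^+>3$ at $\varrho=4$.

\textit{Bounds on the noise.} On $I\subset[-100,100]$ choose $O(n)$ points between
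which $f$ increases by at most $1/n$. By monotonicity of $G$, the values of $\xi$ at
these points control all the others up to $n^{-1/2}$. Rosenthal's inequality then
gives
\begin{equation}
\label{ros}
\|\osc_I\xi\|_p\le Cn^{1/p}\big(\|\osc_IG\|_2+n^{1/p-1/2}\big).
\end{equation}
In the same way, $\Xi=\sup_{|u|\le100}|\xi(u)|+\sqrt n\,|\langle M\rangle-\E M|$
satisfies $\|\Xi\|_p\le Cn^{1/p}$. For $I\subset W$ with $|I|\ge\ell^3n^{-1/2}$,
(H2) and Eq.~(\ref{moll}) give $\|\osc_IG\|_2^2\le C|I|$. For each such $I$ and
large $p$, with probability at least $1-n^{-11}$,
\begin{equation}
\label{noise}
\Xi\le\ell,\qquad\osc_I\xi\le\ell|I|^{1/2}.
\end{equation}

\textit{Proof of (H1).} For every sample and every $u\notin W$,
\begin{equation}
\label{confine}
\sgn(u-u_0)\,[X(u)-t_0]\ge c\alpha^2|u-u_0|-\Xi/\sqrt n .
\end{equation}
For $|u|\le1/2$ this follows from Eqs.~(\ref{moll}) and (\ref{cubic}), together
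with $\tilde x'''\ge1/2$. For $1/2\le|u|\le100$ it follows from
$x(u)-t_0=u-\sqrt{2\pi}\,[\Phi(u)-\frac12]+o(1)$. For $|u|\ge100$ it follows from
(H1) and $|t_0|\le2$. Applying it at $u=U$ gives
$|G^+(t)|\le20+C\ve^2(\Xi+|t|)$. This is (H1) with $M^+=20+C\ve^2\Xi$.

\textit{Proof of (H2).} The Berry--Esseen theorem gives the bound on the law of
$Z^+$. We now work on the event (\ref{noise}), where $|Z^+|\le\ell$, and take
$|t|\le100$. By Eq.~(\ref{confine}), $U=U(t_0+wt)$ lies in $W$. Since
$X(U)=t_0+wt$,
\[
|\tilde x(U)-\tilde x(u_-)|\le C\ell^3\ve^2\alpha^3 .
\]
For hysteresis, $\tilde x-\tilde x(u_-)$ has a double zero at $u_-$, with curvature
of order $\alpha$, and a simple zero at $u_+$, with slope of order $\alpha^2$. So
either $U\in W_-$ or $|U-u_+|\le C\ell^3\ve^2\alpha$. In equilibrium there are
three simple zeros. The middle one is excluded, because the integral in
Eq.~(\ref{select}) is larger there by an amount of order $\alpha^4$. So $U$ is
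within $C\ell^3\ve^2\alpha$ of $u_-$ or $u_+$. In both cases, the definition of
$\mathcal T$ shows that $U\in W_+$ exactly when $t>T^+$.

In equilibrium this gives the shape of $G^+$, with error $O(\ell^3\ve^2)$. The
uniform measures entering $\mathcal T$ differ from $\nu$ by $O(\ell^2\ve)$ in total
variation. Hence $|T^+-Z^+|\le C\ell^2\ve\osc_W\xi\le\mu\ell^{-2}$.

For hysteresis it remains to treat $W_-$. Let $Y=(X-t_0)/w$ and
$\varpi=-\tilde x''(u_-)=[1+o(1)]r$. By (H4), Eq.~(\ref{noise}) and Taylor's
formula,
\begin{equation}
\label{parabola}
Y(u_-+y)=T^+-\frac{\varpi}{2w}\,y^2+O(\ell^{-14})\qquad\text{on }W_- .
\end{equation}
The same holds for $(x-t_0)/w$, with $0$ in place of $T^+$. Both maxima are
therefore attained within $C\ell^{-7}\ve\alpha$ of $u_-$. On that interval
Eq.~(\ref{noise}) gives
$|T^+-Z^+|\le C\ell^{-5/2}\sqrt{\ve\alpha}\le\mu\ell^{-2}$. For $t\le T^+$,
Eq.~(\ref{parabola}) locates the first point where $Y\ge t$:
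\[
U-u_-=-\sqrt{2w/\varpi}\,\big[\sqrt{T^+-t}+O(\ell^{-7})\big].
\]
This is the shape required in (H2), with
\begin{equation}
\label{aplus}
a^+=\frac{\sqrt{2w/\varpi}}{\sigma\alpha}
=[1+o(1)]\,\ve\sqrt{\frac{2\alpha}{\sigma r}}\in[\ve/2,2\ve].
\end{equation}

\subsection{Smoothness of the averaged response}

An error in $f$ can be magnified by $\sqrt n$ in one step, so (H3) does not follow
from the estimates above. We obtain it from an approximate integration by parts,
based on Stein's exchangeable pairs.\cite{stein86} The remainder is controlled by
convexity.

Write $W=[v_1,v_2]$. For both protocols let $Y=(X-t_0)/w=(x-t_0)/w-\xi/\sigma$, and
define
\begin{equation}
F_t=\frac1{|W|}\int_W\max\Big\{t,\max_{[v_1,u]}Y\Big\}du\ \ \text{(hysteresis)},
\quad
F_t=\frac1{|W|}\max_{u\in W}\Big\{t(u-v_1)+\int_u^{v_2}Y\Big\}
\ \ \text{(equilibrium)}.
\end{equation}
Each is the maximum of $\rho(Y)+t[1-\rho(1)]$ over a fixed family of measures
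$\rho\ge0$ on $W$ of mass at most one. Let $\rho_t$ be the maximizer, with ties
resolved in favor of $Y$ and of the leftmost point. Set $V(t)=1-\rho_t(1)$. For
$I=[t',t]\subset[-1,1]$, the definitions show that $\rho_{t'}-\rho_t$ is a positive
measure of mass $V(t)-V(t')$, and that $F_t-F_{t'}=\int_IV$. Moreover, w.h.p.,
$U(t_0+wt)=v_1+|W|V(t)$. It is thus enough to prove (H3) for $\E[S_j(Z^+)V(t)]$.

Resample the first sub-block, and mark the new quantities with $\circ$. Since $F_t$
is a maximum of affine functions of $Y$,
\begin{equation}
\label{convex}
F_t-F_t^\circ=-\frac{\rho_t^\circ(G_1-G_1^\circ)}{\sigma\sqrt n}+R,\qquad
0\le R\le-\frac{(\rho_t-\rho_t^\circ)(G_1-G_1^\circ)}{\sigma\sqrt n}.
\end{equation}
The two samples are exchangeable, and $\rho_t$ is symmetric in the sub-blocks.
Therefore
\begin{equation}
\label{rem}
\E R\le-\frac{2\,\E\rho_t(G_1-f)}{\sigma\sqrt n}
=-\frac{2\,\E\rho_t(\xi)}{\sigma n}\le\frac\ell n .
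\end{equation}

Next choose a combination $S=\sum_j\gamma_jS_j$, and let
$f_S=\sum_j\gamma_jf_j$. We require $\E S(Z)=0$, $f_S(u_0)=\sigma$, and that the
derivatives of orders $1$ to $m-1$ of $\sum_j\gamma_j\hat f_j$ vanish at $u_0$. By
Eq.~(\ref{jets}) and the first spanning property, this linear system has a solution
with bounded $\gamma_j$. If $a>0$, the second spanning property gives another
solution $S^*$, supported in $[2,3]$, with coefficients $O(1/\ve)$. By (H3), on $W$,
\begin{equation}
\label{flat}
f_S=\sigma+O(\ell^3n^{-1/2}),\qquad f_{S^*}=\sigma+O(\ell^3n^{-1/2}/\ve).
\end{equation}
Let $Q=n^{-1/2}\sum_iS(Z_i)$ and $Q^*=\ve n^{-1/2}\sum_iS^*(Z_i)$, with $Q^*=0$ if
$a=0$. Both have Gaussian tails. We call \textit{weight} a finite sum of terms,
each a polynomial in $Q,Q^*$ with bounded coefficients, times some $S_j$ or one of
its derivatives evaluated at $Z^+$. If $\Theta$ is a weight, so is
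\begin{equation}
\Theta^\sharp=Q\Theta-D\Theta,\qquad
D=\E[Q^2]\,\partial_Q+\E[QQ^*]\,\partial_{Q^*}+\E[QZ^+]\,\partial_{Z^+}.
\end{equation}

Let $F$ be $F_t$ minus its value at $\xi=0$, so that $|F|\le\Xi$. The variable
$S(Z_1)$ is centered and independent of the resampled system. Hence
\[
\E[Q\Theta F]=\sqrt n\,\E\big[S(Z_1)\{(\Theta-\Theta^\circ)F^\circ
+\Theta^\circ(F-F^\circ)+(\Theta-\Theta^\circ)(F-F^\circ)\}\big].
\]
By Taylor's formula, the first term is $\E[F\,D\Theta]+O(\ell n^{-1/2})$. The third
is $O(n^{-1/2})$. In the second, $|\Theta^\circ|\le\ell$ outside an event of
probability smaller than any power of $1/n$. By Eqs.~(\ref{convex}) and
(\ref{rem}), that term is $-\E[\Theta\rho_t(f_S)]/\sigma+O(\ell^2n^{-1/2})$. The
same computation with $F=1$ gives $\E\Theta^\sharp=O(n^{-1/2})$. Subtracting the
identities at $t$ and $t'$, we find
\begin{equation}
\int_I\E[\Theta^\sharp V]=\sigma^{-1}\E[\Theta\,(\rho_{t'}-\rho_t)(f_S)]
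+O(\ell^2n^{-1/2}).
\end{equation}
We now insert Eq.~(\ref{flat}). The case $\Theta=1$ gives
\begin{equation}
\label{lip}
\E[V(t)-V(t')]\le C(|I|+\ell^2n^{-1/2}),
\end{equation}
and the general case then gives
\begin{equation}
\label{ibp}
\E[\Theta V(t)]-\E[\Theta V(t')]=\int_I\E[\Theta^\sharp V]
+O\big((\ell^2+\ell^4|I|)n^{-1/2}\big).
\end{equation}
Iterate this identity $q+1$ times with $t'=0$. For every weight, $\E[\Theta V]$ is
then a polynomial plus a $(q+1)$-fold integral of a bounded function, up to
$O(\ell^4n^{-1/2})$. That is,
\begin{equation}
\label{smooth}
\E[\Theta V]=(\text{a function of $C^q$ norm at most }C)+O(\ell^4n^{-1/2}).
\end{equation}
Use this for $\Theta^\sharp$ inside Eq.~(\ref{ibp}), with $\Theta=S_j(Z^+)$. This
proves (H3) at the next level, with a factor $\ell$ to spare.

\subsection{Refinement for the hysteresis branch}

Property (H4) requires an error smaller than $n^{-1/2}$. For the step from level $0$
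to level $1$ it is immediate. There $G^+$ contains the exact Gaussian shift
$\bar h/\omega_1$, of variance $\sigma^{-2}$. With (H1), this shows that $f^+$ has
bounded derivatives of every fixed order on $[-1,1]$.

At later steps $a>0$, and we resample more gently. Let $\cC$ be the event
$Z\in[2,3]$, and $N$ the number of sub-blocks for which it occurs. Set
\[
f_{\cC}=\E[G\,|\,\cC],\qquad
\xi_{\cC}=n^{-1/2}\sum_{i:\,Z_i\in[2,3]}(G_i-f_{\cC}).
\]
If $Z_1\in[2,3]$, we resample the first sub-block from its law given $\cC$.
Otherwise we leave it unchanged. Equation~(\ref{convex}) still holds, and
Eq.~(\ref{rem}) becomes $\E R\le-2\E\rho_t(\xi_{\cC})/(\sigma n)$. Since $S^*(Z)$
vanishes outside $\cC$ and is centered on it, we obtain
\begin{equation}
\label{fine}
\frac{\E[Q^*F_t]}{\ve}=\sqrt n\,\E[S^*(Z_1)(F_t-F_t^\circ)]
=-\frac1\sigma\E\Big[\frac{N}{\E N}\,\rho_t(f_{S^*})\Big]
+O\Big(\frac{|\E\rho_t(\xi_{\cC})|}{\ve\sqrt n}\Big).
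\end{equation}
With $\zeta=\xi_{\cC}(u_-)$, which is centered, we have
$|\E\rho_t(\xi_{\cC})|\le\E\osc_W\xi_{\cC}+|\E[\zeta V(t)]|$. We bound these two
terms in turn.

By (H2), w.h.p.\ $\one_{\cC}|G|\le C\ve$ on $W$. Applying (H3) and
Eq.~(\ref{jets}) to the nonnegative test function gives
$\E[\one_{\cC}\osc_WG]\le C\ve\alpha$. Hence
$\|\one_{\cC}\osc_WG\|_2\le C\ve\sqrt\alpha$. The proof of Eq.~(\ref{ros}) then
gives $\E\osc_W\xi_{\cC}\le\ell\ve\sqrt\alpha$.

For the second term, note that $\|\zeta\|_2\le C\ve$. The variable
$Z'=Z^++\zeta/\sigma$ depends only on which sub-blocks satisfy $\cC$ and on the
responses of the others. So $\E[\zeta\,|\,Z']=0$. W.h.p., $V(t)$ is within
$C\ell^2\ve$ of a fixed affine function of $\one_{T^+<t}$. By (H2) at the next
level, which is already proved,
\[
\PP(\one_{T^+<t}\ne\one_{Z'<t})
\le\PP(|Z^+-t|\le\sqrt\mu)+\PP(|\zeta|>\sqrt\mu)+n^{-10}\le C\sqrt\mu .
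\]
The Cauchy--Schwarz inequality gives
$|\E[\zeta V(t)]|\le C\ve\mu^{1/4}=C\ve\ell^{-25}$.

The error in Eq.~(\ref{fine}) is therefore $O(\ell^{-25}n^{-1/2})$. Also, w.h.p.,
$|N/\E N-1|\le\ell n^{-1/2}$. Subtract Eq.~(\ref{fine}) at $t$ and $t'$. Then use
Eqs.~(\ref{flat}) and (\ref{lip}), and Eq.~(\ref{smooth}) with $\Theta=Q^*$. This
produces a function $\Psi$, of $C^q$ norm at most $C/\ve$, such that
\begin{equation}
\osc_I(f^+-\Psi)\le C(\ell^{-25}+\ell^4|I|/\ve)\,n^{-1/2}
\qquad\text{for all }I\subset[-1,1].
\end{equation}
The convolution of $f^+-\Psi$ with the kernel thus has derivative at most
$C(\ell^{-25}/\alpha+\ell^4/\ve)n^{-1/2}$, while
$|\tilde\Psi-\Psi|\le C\alpha^m/\ve$. For $|I|\le2\ell^2\ve\alpha$, each of these
three contributions to $\osc_I(f^+-\tilde f^+)$ is $O(\ell^{-25}n^{-1/2})$. This
proves (H4) and closes the induction.

\subsection{Results: critical points and anomalous dimensions}

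\textit{Existence.} The numbers $u_0$, $\varrho$, $u_\pm$, $t_0$ and $\sigma$
depend continuously on the mean and covariance of $G$. By induction they are
continuous in $\Delta_B$, as long as the earlier levels are marginal. By
Eq.~(\ref{rho}), $g\le2$ implies $\varrho<1/4$ and $g\ge3$ implies $\varrho>4$.
Hence some closed interval of values of $\Delta_B$ is mapped by $\varrho_0$ onto
$[1/4,4]$.

Suppose that $\varrho_k$ maps a closed interval onto $[1/4,4]$. On it, $g_{k+1}$
takes values below $2$ and above $3$. So $\varrho_{k+1}$ maps a closed subinterval
onto $[1/4,4]$. These nested intervals have a common point $\Delta_c$, at which
every level is marginal. What follows holds at any such point.

\textit{Location.} Equations~(\ref{rec}), (\ref{norm}) and (\ref{next}) give
\begin{equation}
c_{k+1}=c_k-K_{k+1}\phi^{(k)}+\omega_kt_0,\qquad
\phi^{(k+1)}=\phi^{(k)}+\lambda^k\omega_k(u_--t_0),
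\end{equation}
where $u_-=o(1)$ and $t_0=-\sqrt{\pi/2}+o(1)$. The scale $\lambda^k\omega_k$ is
multiplied by $\sigma\alpha=o(1)$ at each step. So $\phi^{(k)}$ converges to a
limit $\phi_c$, and $\phi_c-\phi^{(k)}=[\sqrt{\pi/2}+o(1)]\lambda^k\omega_k$. The
increments of $c_k-\phi_c\sum_{j>k}K_j$ are then $o(\omega_k)$. This sequence
converges to a limit $J_c$, and $J_k=c_k+o(\omega_k)$. Equation~(\ref{fss}) and the
formula for $\tilde\chi_L$ now follow from (H1) and (H2).

\textit{Exponents.} It remains to compute $\sigma^2=n\omega_{k+1}^2/\omega_k^2$.
Since the next level is marginal, $g^+=\sqrt{2\pi}+o(1)$, and Eq.~(\ref{next})
gives
\begin{equation}
\label{jump}
u_+-u_-=[1+o(1)]\,\pi\alpha .
\end{equation}

In equilibrium $a=0$, and Eq.~(\ref{rho}) gives $g^2=2\pi+o(\mu)$. By (H2),
$\sigma^2=g^2\Var y+o(\mu)$ with $y=\nu((\cN,\infty))$. Here $\E y=1/2+O(\mu)$ and
$\E[y(1-y)]=[1+o(1)](u_+-u_-)/(6\sqrt{2\pi})$. Therefore
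\begin{equation}
\sigma_{\eq}^2=2\pi\Big[\frac14-\frac{\pi\alpha}{6\sqrt{2\pi}}\Big]+o(\mu)
=\frac\pi2\Big[1-\frac{\sqrt{2\pi}}{3}\,\alpha+o(\mu)\Big].
\end{equation}

For hysteresis, (H2) and $u_-=O(\mu)$ give
$\sigma^2=g^2/4+ga\,\E\cN_+^{1/2}+o(\mu)$. Equation~(\ref{rho}) gives
$g=\sqrt{2\pi}\,(1-a\,\E\cN_+^{3/2})+o(\mu)$. Using
$\E\cN_+^s=2^{s/2}\Gamma(\frac{s+1}2)/(2\sqrt\pi)$, we find
\begin{equation}
\sigma_{\hy}^2=\frac\pi2\Big[1-\frac{2^{3/4}}{\pi}
\big(\sqrt\pi\,\Gamma(\tfrac54)-\Gamma(\tfrac34)\big)\,a+o(\mu)\Big].
\end{equation}
At the preceding level, Eqs.~(\ref{ends}) and (\ref{jump}) give
$r=[1+o(1)]\pi\alpha/3$. Then Eq.~(\ref{aplus}) gives
$a=[1+o(1)]\sqrt6\,2^{1/4}\pi^{-3/4}\ve$. This proves Eq.~(\ref{main}) and
completes the proof of Result II.

At level $0$, Eq.~(\ref{rho}) reads
$\sqrt{2/(\pi\Delta_c)}=1+r^2/2+O(\alpha^m)$. Hence
$\Delta_c=(2/\pi)[1-\pi^2\alpha^2/12+o(\alpha^2)]$ in equilibrium, and the same
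formula holds for hysteresis with $9$ in place of $12$. The hysteresis point lies
at the weaker disorder, as is observed on Euclidean lattices.\cite{btt18}

\subsection{Physical interpretation of the two corrections}

At large $n$, a critical block acts as a single Ising spin with a Gaussian
switching field. To leading order this field is the median of those of its
sub-blocks, which explains the factor $\pi/2$. In equilibrium, the Maxwell rule
averages the switching fields of all the sub-blocks that join the avalanche. This
lowers the variance by an amount of order $\alpha$. On the hysteresis branch the
avalanche is triggered at the spinodal, and no such average is taken. The jump is
instead preceded by a square-root precursor of size $\ve$, which steepens the mean
response. By (H2), this precursor is present at every scale and on one side of the
jump only, so the $Z_2$ symmetry is never restored.

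Result I rests on the event that all the sub-blocks of a block are unusually steep
at once. Its probability may be very small, but at a fixed point it does not
decrease with the scale. Rare regions with several stationary states were proposed
as a source of nonperturbative effects by Parisi and Dotsenko.\cite{parisi92} A
truncation to the first cumulants of the disorder may well miss such events. Whether
they also separate the two classes on Euclidean lattices near $d=6$ remains open.

\end{document}
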